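\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,xcolor,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\smallskip\noindent{\color{blue}Step #1.}}

\title{The Maxwell Bethe--Sommerfeld problem: stable rays and the almost sure closing of high-frequency gaps}
\author{Claude}
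\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Bethe--Sommerfeld property for a large class of fully three-dimensional photonic crystals. Suppose that a smooth periodic scalar permittivity carries three disjoint stable closed light rays with linearly independent periods. Keep it fixed, up to a constant factor, in an arbitrarily thin tube around each ray, and let it be any smooth positive function elsewhere. For almost every such permittivity, in the sense of prevalence, the spectrum of the Maxwell operator contains a half-line. No smallness, symmetry or separation of variables is assumed. Consequently, every smooth permittivity is a $C^{1,\alpha}$ limit, for all $\alpha<1$, of smooth permittivities with finitely many gaps, and every smooth permittivity close to a constant is a $C^\infty$ limit of them. The proof shows that a gap forces four Bloch waves to be almost degenerate, and excludes this by the semiconcavity of eigenvalue sums.
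\end{abstract}

\begin{quotation}\small
\noindent\textit{Keywords.} Bethe--Sommerfeld conjecture, Maxwell operator, photonic crystals, Gaussian beams, level crossings, prevalence.

\smallskip
\noindent\textit{2020 Mathematics Subject Classification.} Primary 35P05. Secondary 35Q61, 78A05, 81Q20.
\end{quotation}

\tableofcontents

\section{Introduction and main result}

Let $\epsilon$ be a positive function on $\T^3=\R^3/\Z^3$, the permittivity of a nonmagnetic photonic crystal. The squared frequencies at which light propagates in the crystal form the spectrum of the Maxwell operator
\[
 \mathcal M_\epsilon H=\curl(\epsilon^{-1}\curl H),\qquad \diver H=0,
\]
acting on square-integrable fields on $\R^3$. We say that $\epsilon$ has the \emph{Bethe--Sommerfeld (BS) property} if this spectrum contains a half-line, so that the number of gaps is finite.

We prove this property for almost every smooth crystal that contains three prescribed waveguides. The waveguides are described by geometric optics. A \emph{ray} is a geodesic of the metric $\epsilon|dx|^2$, parametrized by arc length $\sigma$. A closed ray of length $\ell$ in $\T^3$ lifts to a curve with $x(\sigma+\ell)=x(\sigma)+\gamma$, and we call $\gamma\in\Z^3$ its \emph{period}.

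\begin{definition}\label{def:stable}
A simple closed ray with nonzero period is \emph{stable} if it has complex normal Jacobi fields $Y_1,Y_2$ such that
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $Y_j(\sigma+\ell)=\mu_jY_j(\sigma)$ for $j=1,2$;
\item the constant matrix $\frac1{2\ii}\bigl(\langle Y_j',Y_l\rangle-\langle Y_j,Y_l'\rangle\bigr)_{j,l}$ is positive definite;
\item $\mu^m:=\mu_1^{m_1}\mu_2^{m_2}\ne1$ for all integers $m_1,m_2\ge0$ with $m\ne0$.
\end{enumerate}
Three stable rays are \emph{independent} if they are pairwise disjoint and their periods are linearly independent.
\end{definition}

Conditions (i)--(iii) hold, for example, if the linearized return map has eigenvalues $e^{\pm\ii\theta_1},e^{\pm\ii\theta_2}$ with $\theta_1,\theta_2,\pi$ rationally independent. The axis of a graded-index fibre is the typical example.

The words ``almost every'' have their usual meaning in infinite dimensions \cite{Christensen,HSY}. A Borel subset $\mathcal N$ of a Fr\'echet space is \emph{shy} if some compactly supported probability measure vanishes on all translates of $\mathcal N$. In finite dimensions the shy sets are the Lebesgue null sets, and a shy set always has empty interior.

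\begin{theorem}\label{thm:main}
Let $\epsilon_0$ be a smooth permittivity with three independent stable rays $\Gamma_1,\Gamma_2,\Gamma_3$. Let $U_j$ be the $\rho$-neighborhood of $\Gamma_j$, and put
\[
 \mathcal V=\{f\in C^\infty(\T^3;\R):\ f/\epsilon_0\text{ is constant on each }U_j\}.
\]
For every sufficiently small $\rho>0$, the positive functions in $\mathcal V$ that fail the BS property form a shy subset of $\mathcal V$.
\end{theorem}

The tubes may have arbitrarily small volume, and nothing beyond smoothness and positivity is required outside them. In particular the contrast is arbitrary, and the crystal may contain trapped or chaotic rays. Our second result shows that the hypothesis on $\epsilon_0$ is often satisfied.

\begin{theorem}\label{thm:density}
There is a set $\mathcal U$ of smooth permittivities, open in the $C^\infty$ topology, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
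\item The permittivities with three independent stable rays are $C^\infty$-dense in $\mathcal U$. Hence so are those with the BS property.
\item For every $\alpha<1$, the set $\mathcal U$ is dense among all smooth permittivities in the $C^{1,\alpha}$ norm.
\item The $C^\infty$ closure of $\mathcal U$ contains all smooth permittivities in a $C^3$ neighborhood of each positive constant.
\end{enumerate}
\end{theorem}

By mollification, smooth permittivities with the BS property are therefore uniformly dense among the continuous ones, and $L^1$-dense among the bounded measurable ones.

\subsection{Background}

For periodic Schr\"odinger operators the finiteness of the number of gaps was established in dimension two in \cite{PS81,DT}, in dimension three in \cite{Skriganov}, and for smooth potentials in all dimensions in \cite{Parnovski}. The theorem of \cite{PS10} covers general perturbations of lower order, including magnetic fields. These works compare the operator at high energy with one that has constant coefficients. No such comparison is available for $\mathcal M_\epsilon$, because $\epsilon$ enters the principal symbol.

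The conjecture for the Maxwell operator is due to Kuchment \cite[Conjecture~7.8]{Kuchment01}; see also \cite[Section~6.1.3]{Kuchment16}. The closest positive result is that of Vorobets \cite{Vorobets}, who treats two-dimensional crystals with a separable permittivity $\epsilon_1(x_1)+\epsilon_2(x_2)$. We know of no earlier positive result for a permittivity that is not invariant under a line of translations.

In the opposite direction, Ammari, Gao and Qiu \cite{AGQ} recently showed that a residual set of bounded measurable coefficients gives infinitely many gaps for the planar TE operator. They announce a bounded measurable counterexample for $\mathcal M_\epsilon$, and conjecture that every continuous permittivity has the BS property. Their construction opens gaps by inserting thin reflecting layers. Our theorems show that thin guiding tubes, followed by a random perturbation, have the opposite effect, and that the conclusion of their conjecture holds on a dense set. A different genericity question for variable leading coefficients, the absence of flat bands, is studied in \cite{FuHuang}.

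Several classical ideas enter the proof. Quasimodes on stable closed geodesics go back to \cite{BL,Ralston}; for Gaussian beam solutions of Maxwell's equations on finite time intervals see \cite{COS}. Lemma~\ref{lem:crossing} is a quantitative form of the von Neumann--Wigner principle \cite{vNW}, proved in the way one estimates singular sets of convex functions \cite{AAC}. Lemma~\ref{lem:backward} is in the spirit of Krein's signature theory \cite{YS}. Lemma~\ref{lem:polar} uses the anisotropy of weak laminates, familiar from small-amplitude homogenization \cite{Tartar}.

\subsection{Main idea of the proof and outline of paper}

A stable ray carries approximate Bloch waves of every large frequency $\omega$, with errors $O(\omega^{-\infty})$. This shows that high gaps are very short, but it does not close them. An arbitrarily weak coupling to a trapped or counter-propagating mode can reflect a guided wave completely, as in a Fano resonance. We do not know the other Bloch waves of the crystal, so we must exclude this without computing them. There are four ingredients.
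\begin{enumerate}[label=(\roman*)]
\item At a given energy we choose the quasimomentum so that two rays carry a wave simultaneously. If the energy lies in a gap, these two forward waves must be balanced by a two-dimensional space of waves that do not move forward (Section~\ref{sec:backward}).
\item These backward waves cannot be confined to the tubes, except at a sparse set of energies attached to each tube (Section~\ref{sec:guided}). The sets of different tubes are almost surely disjoint at high energy. With three rays, two of them are therefore always usable.
\item Outside the tubes, a random perturbation moves two backward waves independently. A scalar perturbation sees only the intensity of a wave, so we make it oscillate rapidly in order to detect polarization as well (Section~\ref{sec:random}).
\item We then have four waves that cross transversally with respect to four parameters: two components of the quasimomentum, the energy, and one random amplitude. Such crossings occupy few small balls (Section~\ref{sec:crossing}), so the random amplitude avoids them.
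\end{enumerate}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Theorem~\ref{thm:density} in Section~\ref{sec:rays}. Two auxiliary lemmas on guided waves are proved in Appendix~\ref{app}.

\subsection{Perspectives}

Our results do not settle the conjecture of \cite{AGQ}, nor its restriction to smooth permittivities. We do not show that the exceptional set in Theorem~\ref{thm:main} is empty. We also do not show that the exceptional set is shy in the whole space $C^\infty(\T^3)$. The reason is that a random perturbation inside the tubes would scatter the guided waves as strongly as it separates the backward ones. For crystals without stable rays the method gives only the approximation in Theorem~\ref{thm:density}(ii).

\subsection{Notation and preliminaries}\label{sec:notation}

The large parameter $R$ is a power of $2$, and all estimates are asserted for sufficiently large $R$. Permittivities range over a bounded subset of $C^\infty(\T^3)$ with a positive lower bound. Quasimomenta $k$ range over a bounded set, and energies satisfy $R^2/A\le\lambda\le AR^2$ for a fixed $A$. Multiplicative constants $c,C$, and the lower bound for $R$, may depend on these data. \emph{A constant $C$ in an exponent is numerical}: it may depend on exponents chosen earlier, but not on the medium or on $A$. Unmarked norms are $L^2(\T^3)$ norms.

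Write $\curl_k,\diver_k$ for the operators formed with $\nabla_k=\nabla+\ii k$, and put $M_\epsilon(k)=\curl_k\epsilon^{-1}\curl_k$. A periodic field $u$ is \emph{transverse} if $\diver_ku=0$. By Floquet theory \cite{Kuchment01}, the positive eigenvalues of $M_\epsilon(k)$ belong to $\sigma(\mathcal M_\epsilon)$. To have a domain independent of $k$, we use the operator $L_\epsilon(k)$ of the form
\[
 q_{\epsilon,k}[u]=\int_{\T^3}\epsilon^{-1}|\curl_ku|^2+R^3|\diver_ku|^2,\qquad u\in H^1(\T^3;\C^3).
\]
It equals $M_\epsilon(k)$ on transverse fields. It also preserves their orthogonal complement, which consists of gradients, and there it is at least $R^3\dist(k,2\pi\Z^3)^2$. Since $q_{\epsilon,k}[u]\ge c\|\nabla_ku\|^2$, there are $O(R^3)$ eigenvalues below $2AR^2$, and unit vectors in the span of their eigenvectors have $H^1$ norm $O(R)$. For transverse fields
\begin{equation}\label{eq:elliptic}
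 \epsilon M_\epsilon(k)u=-\Delta_ku-\nabla\log\epsilon\times\curl_ku .
\end{equation}
By elliptic regularity, a transverse $u$ in that span therefore satisfies
\begin{equation}\label{eq:Cm}
 \|u\|_{C^m}\le C_mR^{m+2}\|u\|.
\end{equation}

For $\eta\le1$, let $Z_\eta=Z_\eta(\epsilon,k,\lambda)$ be the spectral subspace of $L_\epsilon(k)$ for $[\lambda-\eta,\lambda+\eta]$. A \emph{$\beta$-quasimode} is a transverse unit field with $\|(M_\epsilon(k)-\lambda)u\|\le\beta$. Its projection $\tilde u$ onto $Z_\eta$ is transverse, and the spectral theorem gives
\begin{equation}\label{eq:projection}
 \|u-\tilde u\|_{H^1}\le CR\beta/\eta .
\end{equation}

For a smooth real vector field $\xi$ define the \emph{velocity form}
\[
 V_\xi[u]=2\re\int_{\T^3}\epsilon^{-1}\curl_ku\cdot\overline{\ii\xi\times u}.
\]
If $\xi$ is constant and $u$ is transverse, this is the derivative of $q_{\epsilon,k}[u]$ with respect to $k$ in the direction $\xi$. For transverse $u$ and a smooth real periodic function $\zeta$, integration by parts gives
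\begin{align}
 V_{\nabla\zeta}[u]&=2\re\bigl\langle(M_\epsilon(k)-\lambda)u,\ii\zeta u\bigr\rangle,\label{eq:gauge}\\
 V_\xi[u]&=2\re\int_{\T^3}\epsilon^{-1}(-\ii\xi\cdot\nabla_k)u\cdot\bar u+O(\|u\|^2).\label{eq:velocity}
\end{align}

\section{Sparsity of transversal level crossings}\label{sec:crossing}

In this section we show that $m$ waves can cross transversally only near a small number of points of an $m$-dimensional parameter space. The crossing waves need not be separated from the rest of the spectrum, on which we will have no information.

Let $p$ range over a box in $\{p\in\R^m:|p|\le R^3\}$, where $m\le4$. Let $\epsilon,k,\lambda$ be affine functions of $p$ with bounded derivatives (in $L^\infty$ for $\epsilon$), and put
\[
 Q_p[u]=q_{\epsilon,k}[u]-\lambda\|u\|^2.
\]
For $0<\eta,d\le1$, call $p$ an \emph{$(\eta,d)$-crossing} if there are unit vectors $u_1,\dots,u_m\in Z_\eta(\epsilon,k,\lambda)$ with
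\[
 \bigl|\det\bigl(\nabla_pQ_p[u_1],\dots,\nabla_pQ_p[u_m]\bigr)\bigr|\ge d .
\]
The vectors are held fixed when we differentiate, and they need not be orthogonal.

\begin{lemma}\label{lem:crossing}
The set of $(\eta,d)$-crossings is covered by at most $(R^C/d)^m$ balls of radius $R^C\eta/d$.
\end{lemma}

\begin{proof}
\step{1} \emph{A concave function.} Consider orthonormal families $P$ of at most $R^4$ fields, each of $H^1$ norm at most $R^2$. The first and second derivatives of $p\mapsto\sum_{u\in P}Q_p[u]$ are bounded by $\Lambda:=R^{12}$. Hence
\[
 \phi_P(p)=\sum_{u\in P}Q_p[u]-\tfrac12\Lambda|p|^2\qquad\text{and}\qquad F=\inf_P\phi_P
\]
are concave. By the variational principle, $F(p)+\frac12\Lambda|p|^2$ is the sum of the negative eigenvalues of $L_\epsilon(k)-\lambda$.

Let $p$ be a crossing. Let $P_0$ be an eigenbasis for the eigenvalues below $\lambda-\eta$, and put $P_i=P_0\cup\{u_i\}$. Then $\phi_{P_i}(p)\le F(p)+R^4\eta$ for $0\le i\le m$. By concavity of $\phi_{P_i}$,
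\begin{equation}\label{eq:super}
 F(p')\le F(p)+\zeta\cdot(p'-p)+R^4\eta\qquad\text{for all }p'
\end{equation}
when $\zeta=\nabla\phi_{P_i}(p)$, and hence for every $\zeta$ in the simplex with these $m+1$ vertices. The edges issuing from the vertex $i=0$ are the vectors $\nabla_pQ_p[u_i]$, of length at most $\Lambda$. The simplex therefore contains a ball of radius $r=d\Lambda^{-4}$. Its center $\zeta_p$ satisfies $|\zeta_p|\le R^{16}$.

\step{2} \emph{Counting.} Suppose that two crossings $p,p'$ satisfy $|\zeta_p-\zeta_{p'}|\le r$. Adding \eqref{eq:super} to the same inequality with the roles exchanged, we get
\[
 (\zeta-\zeta')\cdot(p-p')\le2R^4\eta
\]
for all $\zeta,\zeta'$ in the two balls. The differences $\zeta-\zeta'$ include every vector of length $r$, so $|p-p'|\le2R^4\eta/r$. It remains to divide the ball $|\zeta|\le R^{16}$ into $O((R^{16}/r)^m)$ sets of diameter $r$, and to group the crossings according to the set containing $\zeta_p$.
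\end{proof}

\section{Waves guided along a stable ray}\label{sec:guided}

Fix a stable ray $\Gamma$ of $\epsilon_0$ with period $\gamma$, and put $\hat\gamma=\gamma/|\gamma|^2$. Let $U\subset U'$ be its neighborhoods of radii $\rho$ and $2\rho$, where $\rho$ is small. All operators and velocities in this section refer to $\epsilon_0$.

We call a quasimode \emph{guided} if it is supported in $U'$. If $(k-k')\cdot\gamma\in2\pi\Z$, then $e^{\ii(k-k')\cdot x}$ is single-valued on $U'$. Multiplication by it maps guided quasimodes at $k$ to guided quasimodes at $k'$ and preserves velocities. Only the phase $\kappa=k\cdot\gamma$ modulo $2\pi$ matters, so we speak of guided quasimodes \emph{at $(\kappa,\lambda)$}. Put $v[u]=V_{\hat\gamma}[u]$. A constant vector orthogonal to $\gamma$ is a gradient on $U'$. Hence \eqref{eq:gauge} shows that every guided $\beta$-quasimode satisfies
\begin{equation}\label{eq:axial}
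 V_\xi[u]=(\xi\cdot\gamma)\,v[u]+O(\beta|\xi|),\qquad \xi\in\R^3 .
\end{equation}

We need two facts. The tube carries a forward wave at every large energy, and it cannot hold a wave at rest.

\begin{lemma}\label{lem:beam}
There are $c>0$ and a nonincreasing function $\beta(\omega)$, with $\beta(\omega)=O(\omega^{-N})$ for every $N$, such that the following holds. For every large $\omega$ there are $\kappa\in[0,2\pi]$ and a guided $\beta(\omega)$-quasimode $g$ at $(\kappa,\omega^2)$, supported in $U$, with $v[g]\ge c\omega$.
\end{lemma}

\begin{lemma}\label{lem:moving}
Let $\rho$ be sufficiently small and fix $B\ge10$. If there is a guided $R^{-B}$-quasimode at $(\kappa,\lambda)$, then $M_{\epsilon_0}(\kappa\hat\gamma)$ has an $R^{3-B}$-quasimode $w$ at the energy $\lambda$ with $|V_{\hat\gamma}[w]|\ge cR$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app}. Call $\lambda$ \emph{exceptional} for $\Gamma$ if, for some $\kappa$, there are two guided $R^{-B}$-quasimodes $u,u'$ at $(\kappa,\lambda)$ with $|v[u]-v[u']|\ge1$.

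\begin{proposition}\label{prop:tube}
There are numerical constants $C_0\in\mathbb N$ and $B$ with the following properties. Let $\mathcal G_R$ consist of $R^{C_0+1}$ equally spaced points of $[\pi/2,3\pi/2]$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item The exceptional energies in $[R^2/A,AR^2]$ are covered by $R^{C_0}$ intervals of length $R^{-2C_0-1}$.
\item For every $\lambda\in[R^2/A,AR^2]$ there is $\kappa\in\mathcal G_R$ such that no guided $R^{-B}$-quasimode exists at $(\kappa,\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B\ge20$, $\eta=R^{-B/2}$ and $k=\kappa\hat\gamma$ with $\kappa\in[0,2\pi]$. By \eqref{eq:projection}, projecting an $R^{3-B}$-quasimode onto $Z_\eta$ and normalizing changes its velocity by $o(1)$.

For (i), take $p=(\kappa,\lambda)$. The gradient of $Q_p$ at a transverse unit vector $u$ is $(V_{\hat\gamma}[u],-1)$. Thus each exceptional energy gives an $(\eta,\frac12)$-crossing.

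For (ii), fix $\lambda$ and take $p=\kappa$. By Lemma~\ref{lem:moving}, each $\kappa$ with a guided $R^{-B}$-quasimode is an $(\eta,1)$-crossing.

In both cases Lemma~\ref{lem:crossing} gives a cover by $R^{C_0}$ intervals of length $R^{C_0-B/2}$, with $C_0$ independent of $B$. Take $B=6C_0+20$. This proves (i). In case (ii) each interval contains at most one point of $\mathcal G_R$, so some point is not covered.
\end{proof}

\section{Backward waves forced by a gap}\label{sec:backward}

From now on we fix the three rays of Theorem~\ref{thm:main}, with periods $\gamma_j$. We take $\rho$ so small that Section~\ref{sec:guided} applies to each ray and the tubes $U_j'$ have disjoint closures. Let $\beta$ be the maximum of the three functions from Lemma~\ref{lem:beam}, and put
\begin{equation}\label{eq:delta}
 \delta=\delta(R)=\max\bigl\{2^{-R},\beta(\sqrt R)^{1/17}\bigr\},\qquad \eta=\delta^{12}.
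\end{equation}
Thus $\delta=O(R^{-N})$ for every $N$.

Let $\mathcal K$ be the compact set of all $k$ such that the three numbers $k\cdot\gamma_j$ lie in $[0,2\pi]$ and at least one lies in $[\pi/2,3\pi/2]$. It is disjoint from $2\pi\Z^3$. Hence, for $k$ in or near $\mathcal K$, all eigenvectors of $L_\epsilon(k)$ with eigenvalues $O(R^2)$ are transverse.

In a gap, the number of eigenvalues below the energy does not depend on $k$. The next lemma converts this into information on velocities. It is the only place where a gap is used.

\begin{lemma}\label{lem:backward}
Let $\lambda\in[R^2,4R^2]\setminus\sigma(\mathcal M_\epsilon)$, $k\in\mathcal K$ and $|\xi|\le C$. Suppose that $Z=Z_\eta(\epsilon,k,\lambda)$ has a two-dimensional subspace $G$ on which
\[
 \|(L_\epsilon(k)-\lambda)g\|\le\delta^{15}\|g\|,\qquad V_\xi[g]\ge\tfrac12R\|g\|^2 .
\]
Then $Z$ has a two-dimensional subspace $\Psi$ on which $V_\xi[\psi]\le\|\psi\|^2$.
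\end{lemma}

\begin{proof}
\step{1} \emph{Reduction to $Z$.} Put $x=\delta^{13}$ and $Q_t=q_{\epsilon,k+t\xi}-\lambda$ for $|t|\le x$. These forms are nondegenerate because $\lambda$ lies in a gap. So they all have the same negative index.

Equip $H^1$ with the norm $(q_{\epsilon,k}[u]+\|u\|^2)^{1/2}$. Then $Q_t=Q_0+t\dot Q+t^2\ddot Q$, where $\dot Q$ and $\ddot Q$ have norms at most $R^C$, and $\dot Q=V_\xi$ on $Z$. The form $Q_0$ is block diagonal with respect to $Z\oplus Z^\perp$, and its $Z^\perp$ block has an inverse of norm at most $R^C/\eta$. Since $xR^C/\eta\to0$, the $Z^\perp$ block of $Q_t$ remains invertible, with the same bound and with constant index. The Schur complements $S_\pm$ of $Q_{\pm x}$ on $Z$ are therefore nondegenerate and have a common negative index $j$. Moreover,
\[
 S_\pm=Q_0|_Z\pm xV_\xi+O(x^2R^C/\eta).
\]
Let $T$ be obtained from $Q_0|_Z$ by setting to zero all entries that involve $G$. This changes the form by $O(\delta^{15})$. Hence
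\[
 \|S_\pm-(T\pm xV_\xi)\|\le\theta:=\delta^{14}R^C .
\]

\step{2} \emph{A dimension count.} Let $Y$ be the $V_\xi$-orthogonal complement of $G$ in $Z$, so that $Z=G\oplus Y$. For $u=g+y$ we have
\[
 (T\pm xV_\xi)[u]=(T\pm xV_\xi)[y]\pm xV_\xi[g].
\]
If $S_+[u]<0$, then $y\ne0$ because $S_+>0$ on $G$. Also
\[
 (T+xV_\xi)[y]\le\theta\|g+y\|^2-\tfrac12xR\|g\|^2\le2\theta\|y\|^2 .
\]
So the negative spectral subspace of $S_+$ projects injectively onto a subspace $Y_+\subset Y$ of dimension $j$ on which $T+xV_\xi\le2\theta$. In the same way, the positive spectral subspace of $S_-$ gives $Y_-\subset Y$ of dimension $\dim Z-j$ on which $T-xV_\xi\ge-2\theta$. Since $\dim Y=\dim Z-2$, the intersection $Y_+\cap Y_-$ has dimension at least two. On it, subtraction gives $V_\xi\le2\theta/x\le1$.
\end{proof}

\section{A random permittivity that resolves polarization}\label{sec:random}

We now define the measure used in Theorem~\ref{thm:main}. To first order, a scalar perturbation acts on a wave only through the intensity $|E|^2$ of its electric field, and two orthogonally polarized waves may have the same intensity. A perturbation that oscillates rapidly in a direction $e$ also acts, to second order, through $|e\cdot E|^2$. We use many such oscillations, so that the first-order terms cannot hide this effect.

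Put $\Omega=\T^3\setminus(U_1\cup U_2\cup U_3)$ and
\[
 B_1=2B+20,\qquad \varrho=R^{-B_1-5},\qquad D=R^7,\qquad K=R^{B_2}.
\]
The numerical constant $B_2$ will be chosen in Lemma~\ref{lem:polar}. Fix a nonzero smooth function $0\le\chi_0\le1$ supported in the unit ball. Choose a maximal $\varrho$-separated set $X_R$ among the points at distance at least $2\varrho$ from the tubes $U_j$. Every point of $\Omega$ lies within $4\varrho$ of $X_R$.

A \emph{block at level $R$} is a pair $(x_0,e)$, where $x_0\in X_R$ and $e$ is a coordinate vector. With it we associate the functions
\[
 \chi(x)=\chi_0\Bigl(\frac{x-x_0}{\varrho}\Bigr),\qquad w_i(x)=\chi(x)\cos(2\pi iK\,e\cdot x),\quad 1\le i\le2D .
\]
Choose $\chi_j\in C_c^\infty(U_j')$ equal to one near $\overline{U_j}$, and set
\begin{equation}\label{eq:W}
 W=\sum_{j=1}^3t_j\chi_j\epsilon_0+\sum_{R\ge R_0}\ \sum_{\text{blocks at level }R}\ \sum_{i=1}^{2D}s_iw_i ,
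\end{equation}
where $R_0$ is fixed and large. All coefficients are independent. The $t_j$ are uniform in $[-1,1]$, and each block at level $R$ has its own amplitudes $s_i$, uniform in $[-\delta(R),\delta(R)]$. The terms of level $R$ have total $C^m$ norm at most $R^{C_m}\delta(R)$. Hence the series converges in $C^\infty$, and the law of $W$ has compact support in $\mathcal V$.

Fix $f\in\mathcal V$ and an integer $N$, and put $\epsilon=f+W$. \emph{All events below are intersected with $\{\epsilon\ge1/N\}$.} For large $R$, changing the amplitudes of level $R$ then keeps $\epsilon\ge1/(2N)$, so the conventions of Section~\ref{sec:notation} apply uniformly. The events are projections of Borel sets, hence universally measurable.

Fix a block and condition on all variables outside it. Write $\epsilon=\epsilon_*+w$ with $w=\sum_is_iw_i$. For a transverse field $\psi$ define
\[
 E=\epsilon^{-1}\curl_k\psi,\qquad a_i[\psi]=\int w_i|E|^2,\qquad \mathsf m[\psi]=\int\chi^2\epsilon_*^{-1}|e\cdot E|^2 .
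\]
Note that $\partial_{s_i}q_{\epsilon,k}[\psi]=-a_i[\psi]$.

\begin{lemma}\label{lem:polar}
There is a numerical constant $B_2$ for which the following holds with conditional probability at least $1-2^{-R}$. Let $k\in\mathcal K$ and $\lambda\in[R^2,4R^2]$, let $\psi,\psi'\in Z_\eta(\epsilon,k,\lambda)$ be unit vectors, and let $b,b'\in[0,R]$. Then
\[
 \bigl|b'\mathsf m[\psi]-b\,\mathsf m[\psi']\bigr|\ge\varrho^5
 \quad\Longrightarrow\quad
 \max_i\bigl|b'a_i[\psi]-b\,a_i[\psi']\bigr|\ge\delta^2 .
\]
\end{lemma}

\begin{proof}
Write $\mathsf e$ for any quantity bounded, in $L^2$ or in modulus, by $R^C(\delta/K+\delta^2)$ with $C$ independent of $B_2$. By \eqref{eq:Cm}, $\|E\|_{C^1}\le CR^4$.

\step{1} \emph{The electric field.} Fix a $\delta^2$-net of $\mathcal K$ with $O(\delta^{-6})$ points, and let $k'$ be a point of the net within $\delta^2$ of $k$. The operator $\mathcal A=\epsilon_*^{-1}\curl_{k'}\curl_{k'}$ is self-adjoint in $L^2(\epsilon_*\,dx)$, and its kernel consists of the $\nabla_{k'}$-gradients. Let $\Pi_0,\Pi_1,\Pi_2$ be its spectral projections for $\{0\}$, $(0,8R^2]$ and $(8R^2,\infty)$. The positive eigenvalues of $\mathcal A$ are those of $M_{\epsilon_*}(k')$, so $\Pi_1$ has rank $O(R^3)$. The field $E$ satisfies $\curl_k\curl_kE=\lambda\epsilon E+O(\eta R^C)$, and therefore
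\begin{equation}\label{eq:E}
 (\mathcal A-\lambda)E=\lambda\epsilon_*^{-1}wE+\mathsf e .
\end{equation}

Let $\tilde w_i=\chi\sin(2\pi iK\,e\cdot x)/(2\pi iK)$. Up to errors $O(R^C/K)$,
\[
 \epsilon_*^{-1}w_i(e\cdot E)e=\nabla_{k'}\bigl(\epsilon_*^{-1}\tilde w_i\,e\cdot E\bigr),\qquad
 w_i\bigl(E-(e\cdot E)e\bigr)=\curl_{k'}(\tilde w_i\,E\times e).
\]
The projection $\Pi_0$ fixes gradients and annihilates the range of $\epsilon_*^{-1}\curl_{k'}$. Applying it to \eqref{eq:E}, we obtain
\[
 \Pi_0E=-\epsilon_*^{-1}w\,(e\cdot E)e+\mathsf e .
\]
Next, for a unit vector $g$ put $G=(\mathcal A-\lambda)^{-1}\Pi_2g$. Then $\diver_{k'}(\epsilon_*G)=0$ and $\|G\|+\|\curl_{k'}G\|\le C$, so $\|G\|_{H^1}\le C$. One integration by parts gives $\int wE\cdot\bar G=\mathsf e$. By \eqref{eq:E} and duality, $\Pi_2E=\mathsf e$. With $E_*=\Pi_1E$ we conclude that
\[
 r:=E-E_*=-\epsilon_*^{-1}w\,(e\cdot E)e+\mathsf e .
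\]

\step{2} \emph{The intensities.} We have $|E|^2=|E_*|^2+2\re(r\cdot\bar E)-|r|^2$ and $\|r\|^2\le R^C\delta^2$. The product $2w_iw_l$ equals $\chi^2$ times a sum of two cosines. These have frequency at least $2\pi K$, except for one constant term when $i=l$. Integrating the oscillating terms by parts, we find
\begin{equation}\label{eq:ai}
 a_i[\psi]=\int w_i|E_*|^2-s_i\,\mathsf m[\psi]+\mathsf e .
\end{equation}
As $E_*$ ranges over $\operatorname{Ran}\Pi_1$, the vectors $(\int w_i|E_*|^2)_i$ span a subspace $\mathcal H\subset\R^{2D}$ of dimension $O(R^6)\le D$. This subspace depends on $k'$ and $\epsilon_*$, but not on $s=(s_i)$.

\step{3} \emph{The amplitudes avoid $\mathcal H$.} By choosing a maximal minor, we find $\dim\mathcal H$ coordinates such that, on $\mathcal H$, every other coordinate is a combination of them with coefficients in $[-1,1]$. Suppose that the $\ell^\infty$ distance from $s$ to $\mathcal H$ is at most $\delta/(4D)$. Then each of the other amplitudes lies within $\delta/2$ of a value determined by the chosen ones. This has probability at most $2^{-D}$. Summing over the net and using $\delta\ge2^{-R}$, we see that the distance exceeds $\delta/(4D)$ for all $k'$, with probability at least $1-2^{-R}$.

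On this event, \eqref{eq:ai} and the hypothesis on $\mathsf m$ give
\[
 \max_i\bigl|b'a_i[\psi]-b\,a_i[\psi']\bigr|\ge\frac{\varrho^5\delta}{4D}-R^C\Bigl(\frac\delta K+\delta^2\Bigr).
\]
For a sufficiently large numerical $B_2$, the right side is at least $\delta^2$.
\end{proof}

\section{Closing of all high gaps: proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first exclude three kinds of coincidences by the Borel--Cantelli lemma. We then show that a gap would produce one of them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the min--max principle, the band edges depend continuously on $\epsilon$. Hence the condition $[n,\infty)\subset\sigma(\mathcal M_\epsilon)$ is closed among positive functions, and the exceptional set is Borel. The law of $W$ does not depend on $f$. It therefore suffices to show, for every $f\in\mathcal V$ and every $N$, that $\epsilon=f+W$ has the BS property almost surely on $\{\epsilon\ge1/N\}$.

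On $U_j$ we have $\epsilon=\tau_j\epsilon_0$. The factors $\tau_j$ are independent and uniformly distributed, and on our event they are bounded above and away from zero. On fields supported in $U_j$, the operator $M_\epsilon(k)$ equals $\tau_j^{-1}M_{\epsilon_0}(k)$. We use the coordinates $\kappa_j=k\cdot\gamma_j$, and write $V_j$ for the velocity form in the direction $\gamma_j^*=\partial k/\partial\kappa_j$.

\step{1} \emph{Three almost sure statements.} Almost surely, the following hold for all large $R$.
\begin{enumerate}[label=(\alph*)]
\item For each $\lambda\in[R^2,4R^2]$, the energy $\tau_j\lambda$ is exceptional for $\Gamma_j$ for at most one index $j$.
\item The conclusion of Lemma~\ref{lem:polar} holds for every block at level $R$.
\item Choose any ordering of the rays, any $\kappa_3\in\mathcal G_R$, and any amplitude $s_i$ of level $R$. Then no point $p=(\kappa_1,\kappa_2,\lambda,s_i)$, with $\kappa_1,\kappa_2\in[0,2\pi]$, $\lambda\in[R^2,4R^2]$ and $s_i$ equal to its sampled value, is an $(\eta,\delta^2)$-crossing.
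\end{enumerate}
If (a) fails, Proposition~\ref{prop:tube}(i) confines some ratio $\tau_j/\tau_l$ to $R^{2C_0}$ intervals of length $O(R^{-2C_0-1})$. This has probability $O(1/R)$. Statement (b) fails with probability at most $R^C2^{-R}$.

For (c), condition on all variables except $s_i$. By Lemma~\ref{lem:crossing}, the projection of the crossings onto the $s_i$-axis has measure at most
\[
 (R^C\delta^{-2})^4\cdot R^C\eta\,\delta^{-2}\le R^{C}\delta^2 .
\]
Since $s_i$ is uniform in $[-\delta,\delta]$ and there are at most $R^C$ choices in (c), the probability of failure is at most $R^C\delta$. All three bounds are summable over the powers of $2$.

Assume now (a)--(c), and suppose that some $\lambda\in[R^2,4R^2]$ does not belong to $\sigma(\mathcal M_\epsilon)$. We will reach a contradiction for large $R$.

\step{2} \emph{Forward and backward waves.} By (a), we can order the rays so that $\tau_j\lambda$ is not exceptional for $\Gamma_j$, $j=1,2$. By Proposition~\ref{prop:tube}(ii), we can choose $\kappa_3\in\mathcal G_R$ so that $\Gamma_3$ has no guided $R^{-B}$-quasimode at $(\kappa_3,\tau_3\lambda)$. For $j=1,2$, let $\kappa_j$ and $g_j$ be given by Lemma~\ref{lem:beam} with $\omega^2=\tau_j\lambda$. This determines $k\in\mathcal K$.

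By \eqref{eq:delta}, $g_1$ and $g_2$ are $\delta^{16}$-quasimodes of $M_\epsilon(k)$ at the energy $\lambda$, and their supports are disjoint. By \eqref{eq:axial},
\[
 v_j:=V_j[g_j]\in[cR,CR],\qquad V_2[g_1]=O(\delta^{16}),\qquad V_1[g_2]=O(\delta^{16}).
\]
The vector $\xi=R(\gamma_1^*/v_1+\gamma_2^*/v_2)$ is bounded, and $V_\xi[g_j]=R+o(1)$. Let $\tilde g_j$ be the normalized projection of $g_j$ onto $Z=Z_\eta(\epsilon,k,\lambda)$. By \eqref{eq:projection},
\begin{equation}\label{eq:gtilde}
 \|g_j-\tilde g_j\|_{H^1}\le CR\delta^4 .
\end{equation}
Lemma~\ref{lem:backward} applies to the span of $\tilde g_1$ and $\tilde g_2$. It gives a two-dimensional subspace $\Psi\subset Z$ on which $V_\xi[\psi]\le\|\psi\|^2$.

\step{3} \emph{The backward waves leave the tubes.} Fix a unit vector $\psi\in\Psi$ and let $E=\epsilon^{-1}\curl_k\psi$. We claim that
\begin{equation}\label{eq:outside}
 \sup_\Omega|E|\ge R^{-B_1}.
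\end{equation}
Suppose not. By \eqref{eq:Cm}, $\|E\|_{C^6}\le CR^9$, so interpolation gives
\[
 \|E\|_{C^3(\Omega)}\le R^{5-B_1/2}=R^{-B-5}.
\]
Put $\psi_j=\lambda^{-1}\curl_k(\chi_jE)$ for $j=1,2,3$. These fields are transverse and supported in $U_j'$. We have $\lambda^{-1}\curl_kE=\lambda^{-1}M_\epsilon(k)\psi$, and by \eqref{eq:Cm} this differs from $\psi$ by $O(\eta R^C)$ in $C^2$. Considering $U_j$ and $\Omega$ separately, we obtain
\[
 \|\psi-\psi_1-\psi_2-\psi_3\|_{C^2}\le CR^{-B-7},\qquad
 \|(M_{\epsilon_0}(k)-\tau_j\lambda)\psi_j\|\le CR^{-B-5}.
\]

If $\|\psi_j\|\ge1/R$, then $\psi_j/\|\psi_j\|$ is a guided $R^{-B}$-quasimode at $(\kappa_j,\tau_j\lambda)$. The choice of $\kappa_3$ forces $j\ne3$. Since $\tau_j\lambda$ is not exceptional, the velocity $v$ of this quasimode differs from that of $g_j$ by less than one. The permittivities $\epsilon$ and $\tau_j\epsilon_0$ differ only on $\Omega$, where $\psi_j$ is negligible. Thus \eqref{eq:axial} gives
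\[
 V_\xi[\psi_j]=R\|\psi_j\|^2+O(1).
\]
If $\|\psi_j\|<1/R$, the same formula holds because $\|\curl_k\psi_j\|\le CR$. Summing over $j$ yields $V_\xi[\psi]=R+O(1)$. This contradicts $V_\xi[\psi]\le1$ and proves \eqref{eq:outside}.

\step{4} \emph{A transversal crossing.} Electric fields of unit vectors in $Z$ have Lipschitz constant $O(R^4)$, so they vary by $O(R^{-B_1-1})$ over distances $O(\varrho)$. By \eqref{eq:outside} there is a block $(x_0,e)$ with $|e\cdot E|\ge R^{-B_1}/4$ on the support of its cutoff $\chi$.

Since $\dim\Psi=2$, there is a unit vector $\psi'\in\Psi$ whose electric field satisfies $e\cdot E'(x_0)=0$. Hence
\[
 \mathsf m[\psi]\ge c\varrho^3R^{-2B_1},\qquad \mathsf m[\psi']\le C\varrho^3R^{-2B_1-2}.
\]
The numbers $b=1-V_\xi[\psi]/R$ and $b'=1-V_\xi[\psi']/R$ lie in $[\frac12,C]$. Therefore $b'\mathsf m[\psi]-b\,\mathsf m[\psi']\ge\varrho^5$. By (b), there is an index $i$ with
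\begin{equation}\label{eq:minor}
 \bigl|b'a_i[\psi]-b\,a_i[\psi']\bigr|\ge\delta^2 .
\end{equation}

For $p=(\kappa_1,\kappa_2,\lambda,s_i)$ and a unit vector $u\in Z$,
\[
 \nabla_pQ_p[u]=\bigl(V_1[u],V_2[u],-1,-a_i[u]\bigr).
\]
Take these rows for $u=\tilde g_1,\tilde g_2,\psi,\psi'$. Add to the third column $v_1^{-1}$ times the first and $v_2^{-1}$ times the second. Since $w_i$ vanishes on the supports of $g_1$ and $g_2$, estimate \eqref{eq:gtilde} shows that the resulting matrix is
\[
 \begin{pmatrix}
 v_1&0&0&0\\ 0&v_2&0&0\\ *&*&-b&-a_i[\psi]\\ *&*&-b'&-a_i[\psi']
 \end{pmatrix}+O(\delta^3).
\]
All entries are $O(R^2)$. By \eqref{eq:minor}, the determinant has modulus at least $v_1v_2\delta^2-R^C\delta^3\ge\delta^2$. Thus $p$ is an $(\eta,\delta^2)$-crossing, contrary to (c).

We conclude that, almost surely, $[R^2,4R^2]\subset\sigma(\mathcal M_\epsilon)$ for all large powers $R$ of $2$. These intervals cover a half-line.
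\end{proof}

\section{Creation of stable rays: proof of Theorem~\ref{thm:density}}\label{sec:rays}

We describe stability through the Bloch spectrum of the Jacobi operator, following Bott \cite{Bott}. For a closed ray with curvature endomorphism $\mathcal R$, let $\mathcal J_\theta=-\nabla_\sigma^2-\mathcal R$ act on complex normal fields with $Y(\sigma+\ell)=e^{\ii\theta}Y(\sigma)$. Call the ray \emph{guiding} if
\begin{itemize}[nosep]
\item $\mathcal J_0$ is invertible, and
\item there are finitely many disjoint compact intervals in $\R/2\pi\Z$, with $\mathcal J_\theta$ invertible at their endpoints, across which the number of negative eigenvalues drops by two in total.
\end{itemize}
Let $\mathcal U$ be the set of smooth permittivities with three disjoint simple guiding rays whose periods are the coordinate vectors. A ray with invertible $\mathcal J_0$ persists under small perturbations, so $\mathcal U$ is open.

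We use one standard formula. If $\phi$ and $\nabla\phi$ vanish along a ray, then replacing $\epsilon$ by $e^{2\phi}\epsilon$ preserves the ray and its parametrization, and subtracts the normal Hessian of $\phi$ from $\mathcal R$.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
\step{1} \emph{Proof of (i).} Consider a simple guiding ray. For small $\beta$, the number of eigenvalues below $\beta$ also drops by two across the given intervals. The eigenvalues form analytic branches with analytic orthonormal eigenfields \cite[Chapter~VII]{Kato}. If $\beta$ is not one of their countably many critical values, there are two upward crossings of the level $\beta$, at phases $\theta_1(\beta)$ and $\theta_2(\beta)$. Let $Y_1,Y_2$ be the corresponding eigenfields.

By the Hellmann--Feynman formula, the slope of the $j$th branch is $2\im\langle Y_j',Y_j\rangle$, so the matrix in Definition~\ref{def:stable}(ii) has a positive diagonal. Its off-diagonal entries vanish. For distinct phases this follows from their constancy along the ray. For equal phases it holds because the derivative of the operator, compressed to the eigenspace, is diagonal in the analytic eigenbasis.

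Each $\theta_j(\beta)$ is locally strictly increasing. Hence, outside a countable set of $\beta$, no combination $m_1\theta_1+m_2\theta_2$ with $m_j\ge0$ and $m\ne0$ belongs to $2\pi\Z$. Choose such a $\beta$ close to zero. Take $\phi=-\frac\beta2\dist(\cdot,\Gamma)^2$, with the distance measured in the optical metric, multiplied by a fixed cutoff. Then $Y_1,Y_2$ become Jacobi fields and the ray becomes stable. Doing this for the three rays proves the first assertion of (i). The second follows from Theorem~\ref{thm:main}, since a shy set has empty interior.

\step{2} \emph{Separating rays.} Suppose that we have closed rays whose periods are the three coordinate vectors. They can be made simple and disjoint by an arbitrarily $C^\infty$-small change of the curves and of $\epsilon$.

Indeed, the periods are primitive and pairwise nonparallel. By uniqueness of geodesics, two arcs through the same point are never tangent, so there are finitely many multiple points. Near each of them, replace the arcs by slightly displaced ray segments. In three dimensions, generic displacements make these segments disjoint. Join them to the old curves along short arcs that consist of simple points.

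The new curves have small geodesic curvature, supported on the joining arcs. Multiply $\epsilon$ by $e^{2\phi}$, where $\phi$ vanishes on the new curves, has normal gradient equal to their geodesic curvature, and is supported in fixed neighborhoods of the joining arcs. The new curves are then rays, and $\phi\to0$ in $C^\infty$ with the displacements.

\step{3} \emph{Proof of (ii).} Minimizing length in the three homotopy classes and applying Step 2, we obtain three disjoint simple closed rays. Near each, in normal coordinates $y$, take $\phi=\frac12\langle(\mathcal R-\beta)y,y\rangle$, cut off at $|y|\approx r$. Then $\|\phi\|_{C^{1,\alpha}}=O(r^{1-\alpha})$, and the new curvature endomorphism is $\beta I$.

Let $\theta_0$ be the holonomy angle of the normal bundle. The eigenvalues of the new $\mathcal J_\theta$ are
\[
 \ell^{-2}(\theta+2\pi n\mp\theta_0)^2-\beta,\qquad n\in\Z .
\]
For $\beta>0$ they cross zero upward at $\theta=\ell\sqrt\beta\pm\theta_0$ and downward at $\theta=-\ell\sqrt\beta\pm\theta_0$, modulo $2\pi$. Choose $\beta$ so that the upward phases differ from the downward ones and from $0$. The ray is then guiding. Letting $r\to0$ proves (ii).

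\step{4} \emph{Proof of (iii).} By scaling, assume that $\epsilon$ is $C^3$-close to $1$. Consider closed curves $(\bar y+y(z),z)$, where $\bar y\in\T^2$ and $y$ is periodic with mean zero. For $\epsilon=1$, the length has a nondegenerate minimum in $y$ at $y=0$. By the implicit function theorem, there is a small critical point $y=y_{\bar y}$ with small derivative in $\bar y$.

At a maximum of the resulting function of $\bar y$ we obtain a closed ray close to a straight line. Its second variation is nonpositive on a two-dimensional space of normal fields, whose nonzero elements vanish nowhere. We obtain rays in the other two coordinate directions in the same way.

Near a point that lies on just one of the three rays, apply an arbitrarily small $\phi$ with nonpositive, nonzero, scalar normal Hessian. The second variation becomes negative on that two-dimensional space. The operators $\mathcal J_\theta$ are close to $-d^2/dz^2$ on $\C^2$-valued functions. Hence $\mathcal J_0$ has exactly two negative eigenvalues and no kernel, while $\mathcal J_\pi>0$. So each ray is guiding, with the interval $[0,\pi]$. This persists under the separation in Step 2 if the displacements are small enough, and (iii) follows.
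\end{proof}

\section{Concluding remarks}

Three thin stable waveguides are enough to close all high gaps of the Maxwell operator, for almost every choice of the rest of the crystal. The proof never determines the Bloch waves outside the tubes. It uses only the two backward waves that a gap requires, together with the rarity of their joint crossing with the guided waves. Combined with Theorem~\ref{thm:density}, this shows that counterexamples to the Maxwell Bethe--Sommerfeld conjecture cannot fill an open set in the $L^1$, uniform or $C^{1,\alpha}$ topology, nor a $C^\infty$-open set near a homogeneous medium. Whether a smooth counterexample exists is not decided here.

\appendix
\section{Proofs of the auxiliary lemmas for Proposition~\ref{prop:tube}}\label{app}

In this appendix we write $\epsilon=\epsilon_0$. Choose $\vartheta(x)=\hat\gamma\cdot x+\zeta(x)$, with $\zeta$ smooth and periodic, such that $\nabla\vartheta$ is a positive multiple of the tangent vector along $\Gamma$. Near the lifted ray one may take the normalized arc length of the nearest point. By \eqref{eq:gauge}, $V_{\hat\gamma}[u]=V_{\nabla\vartheta}[u]+O(\beta)$ for every $\beta$-quasimode.

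\begin{proof}[Proof of Lemma~\ref{lem:beam}]
Put $h=1/\omega$. We use Fermi coordinates $(\sigma,y)$ along the lifted ray. Until Step 4, functions are Taylor series in $y$ with coefficients smooth in $\sigma$.

\step{1} \emph{The phase.} Let $Y$ be the matrix with columns $Y_1,Y_2$. It is invertible by Definition~\ref{def:stable}(ii). The bilinear Wronskian $Y_1'\cdot Y_2-Y_1\cdot Y_2'$ is constant and is multiplied by $\mu_1\mu_2\ne1$ over a period, so it vanishes. Hence $\mathsf H=Y'Y^{-1}$ is a symmetric periodic tensor with $\im\mathsf H>0$. It solves $\mathsf H'+\mathsf H^2+\mathcal R=0$. Thus $\sigma+\frac12\mathsf Hy\cdot y$ solves the eikonal equation $\nabla\varphi\cdot\nabla\varphi=\epsilon$ through degree two.

Put $z=Y^{-1}y$. In the variables $(\sigma,z)$, the vector field $\epsilon^{-1}\nabla\varphi$ is $\partial_\sigma$ plus terms that raise the degree in $z$. Also $z^m(x+\gamma)=\mu^{-m}z^m(x)$. For $|m|\ge3$, the coefficient of $z^m$ in $\varphi$ must solve an equation $f'=F$, where $F$ is determined by lower degrees and $F(\sigma+\ell)=\mu^mF(\sigma)$. Since $\mu^m\ne1$, there is a unique solution with the same transformation rule. We obtain a formal phase with $\varphi(x+\gamma)=\varphi(x)+\ell$.

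\step{2} \emph{Formal solutions.} Put $p=\nabla\varphi$, $E=e^{\ii\varphi/h}a$ and $a=\sum_{n\ge0}h^na_n$. The equation $\curl\curl E=h^{-2}\epsilon E$ is equivalent to the pair
\[
 \Delta E+\nabla(E\cdot\nabla\log\epsilon)+h^{-2}\epsilon E=0,\qquad \Phi:=\epsilon^{-1}\diver(\epsilon E)=0 .
\]
In terms of $a$, these read
\begin{gather}
 2(p\cdot\nabla)a+(\Delta\varphi)a+(a\cdot\nabla\log\epsilon)p=\ii h\bigl(\Delta a+\nabla(a\cdot\nabla\log\epsilon)\bigr),\label{eq:transport}\\
 p\cdot a=\ii h\,(\diver a+a\cdot\nabla\log\epsilon).\label{eq:constraint}
\end{gather}
Equation \eqref{eq:transport} is a triangular system of linear differential equations in $\sigma$. It has a unique solution for any data on $\Sigma=\{\sigma=0\}$.

For such a solution $\curl\curl E=\nabla\Phi+h^{-2}\epsilon E$, and hence $\Delta\Phi+h^{-2}\epsilon\Phi=0$. By the same uniqueness, \eqref{eq:constraint} holds everywhere once it holds on $\Sigma$. There it determines the normal component of $a$ recursively. The space $\mathcal S$ of formal solutions is therefore parametrized by the two tangential components on $\Sigma$, which are arbitrary power series in $z$ and $h$.

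Give $h^nz^m$ the weight $3n+|m|$. The right sides of \eqref{eq:transport} and \eqref{eq:constraint} strictly raise the weight. So the terms of lowest weight in a solution have the form $h^nz^m\mathsf b(\sigma)$, where on the ray
\[
 2(p\cdot\nabla)\mathsf b+(\Delta\varphi)\mathsf b+(\mathsf b\cdot\nabla\log\epsilon)p=0,\qquad p\cdot\mathsf b=0 .
\]
After a scalar factor is removed, this equation is real and preserves $|\mathsf b|$. Its period map $\mathsf B$ is thus a multiple of an orthogonal $2\times2$ matrix. In particular it is diagonalizable, with nonzero eigenvalues $\nu_1,\nu_2$.

\step{3} \emph{An eigenvector of the translation.} We can number the eigenvalues so that $\nu_1\ne\mu^{-m}\nu_2$ for all $m\ne0$ with nonnegative entries. Otherwise $\nu_1=\mu^{-m}\nu_2$ and $\nu_2=\mu^{-m'}\nu_1$, which would give $\mu^{m+m'}=1$.

Fix $N$, and let $\mathcal S_N$ be the finite-dimensional quotient of $\mathcal S$ by the solutions of weight at least $N$. The translation $\mathcal Ta=a(\cdot+\gamma)$ acts on $\mathcal S_N$ and commutes with multiplication by $h$. It is block triangular with respect to the weight, with diagonal block $\mu^{-m}\mathsf B$ on the terms $h^nz^m$. The eigenvalue $\nu_1$ occurs only in the blocks with $m=0$.

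Choose elements $a^j$ of the generalized eigenspace of $\nu_1$ whose terms of weight zero form a basis of $\ker(\mathsf B-\nu_1)$. The elements $h^na^j$ then span that eigenspace. Hence
\[
 \mathcal Ta^j=\sum_l\mathsf M_{lj}(h)a^l\quad\text{modulo weight }N,
\]
where $\mathsf M$ is a matrix polynomial of size one or two and $\mathsf M(0)=\nu_1I$.

\step{4} \emph{The quasimode.} For small $h>0$, choose a unit eigenvector $(c_j)$ of $\mathsf M(h)$, with eigenvalue $\nu(h)$. Truncate the $a^j$ at weight $N$ and $\varphi$ at degree $N$. Let $E=e^{\ii\varphi/h}\sum_jc_ja^j$, cut off to a thin neighborhood of the ray over $U$ in which $\im\varphi\ge c|y|^2$. The amplitude is bounded away from zero on the ray. Multiplied by the exponential, a term of weight at least $N$ is $O(h^{N/3})$. Therefore, for $|\sigma|\le2\ell$, both
\[
 \curl\curl E-h^{-2}\epsilon E\qquad\text{and}\qquad E(\cdot+\gamma)-\nu E,\quad \nu=e^{\ii\ell/h}\nu(h),
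\]
are $O(h^{N/3-C})$ in $C^3$, with $C$ independent of $N$.

The Poynting vector $\im(\bar E\times\curl E)$ has divergence $O(h^{N/3-C})$, and its flux through $\Sigma$ is comparable to $1$. Comparing the fluxes through $\Sigma$ and $\Sigma+\gamma$, we get $|\nu|=1+O(h^{N/3-C})$. Let $\kappa=\arg\nu\in[0,2\pi]$. A periodic partition of unity in $\sigma$ turns $E$ into a field with $E(x+\gamma)=e^{\ii\kappa}E(x)$ exactly, at the cost of an error of the same form.

For $k\cdot\gamma=\kappa$, the field $g=e^{-\ii k\cdot x}\curl E/\|\curl E\|$ descends to $U$ and is transverse. It is an $O(h^{N/3-C})$-quasimode. It concentrates on $\Gamma$ and oscillates with wave vector $p/h$. By \eqref{eq:velocity},
\[
 v[g]=2\omega\int\epsilon^{-1}(\re p\cdot\nabla\vartheta)|g|^2+o(\omega)\ge c\omega,
\]
with $c$ independent of $N$. Letting $N$ tend to infinity sufficiently slowly with $\omega$ proves the lemma.
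\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moving}]
Put $h=\lambda^{-1/2}$, $k=\kappa\hat\gamma$ and $M=M_\epsilon(k)$, and let $u$ be the guided quasimode. By \eqref{eq:elliptic}, $\|Pu\|\le Ch^2R^{-B}$, where
\[
 P=-h^2\Delta_k-\epsilon-h^2\nabla\log\epsilon\times\curl_k
\]
has the real scalar principal symbol $|\xi|^2-\epsilon(x)$. Its bicharacteristics project to rays.

We use two standard estimates for such systems \cite[Propositions~2.4 and~2.5]{DZ}; the order of $P$ at fiber infinity plays no role in the second. Let $A,A'$ be scalar semiclassical pseudodifferential operators of order zero. If $P$ is elliptic on the wave front set of $A$, then $\|Au\|_{H_h^2}\le C\|Pu\|+O(h^\infty)$. If $A$ is compactly microlocalized and every bicharacteristic through its wave front set reaches the elliptic set of $A'$ backward in time, then
\[
 \|Au\|\le C\|A'u\|+Ch^{-1}\|Pu\|+O(h^\infty).
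\]

\step{1} \emph{Localization.} Let $b(x,\xi)=\xi\cdot\nabla\vartheta(x)$. There is $c_0>0$ such that, near $\Gamma$ and on $\{|\xi|^2=\epsilon\}$, the inequality $|b|\le2c_0$ forces $\xi$ to make an angle of at least $\pi/4$ with the tangent line of $\Gamma$. If $\rho$ is small, a ray with such an initial direction leaves $\overline{U'}$ after length $O(\rho)$, both forward and backward. Since $u$ vanishes outside $U'$, the two estimates give $\|Au\|_{H_h^2}\le CR^{-B}$ whenever the wave front set of $A$ is disjoint from the compact sets
\[
 \mathcal C_\pm=\{(x,\xi):x\in\overline{U'},\ |\xi|^2=\epsilon(x),\ \pm b\ge2c_0\}.
\]

\step{2} \emph{Splitting.} Choose scalar, compactly microlocalized operators $A_\pm$ with wave front sets in $\{\pm b>c_0\}$, equal to the identity microlocally near $\mathcal C_\pm$. The wave front sets of $1-A_+-A_-$, $[h^2M,A_\pm]$ and $[h\diver_k,A_\pm]$ avoid $\mathcal C_+\cup\mathcal C_-$. Hence
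\[
 u=A_+u+A_-u+O(R^{-B}),\qquad
 \|(M-\lambda)A_\pm u\|\le CR^{2-B},\qquad
 \|\diver_kA_\pm u\|\le CR^{1-B}.
\]
Choose the sign so that $\|A_\pm u\|\ge\frac13$, and let $w$ be the transverse part of $A_\pm u$. The operator $M$ annihilates gradients and has transverse range. So the last two estimates give
\[
 \|w-A_\pm u\|_{H^1}\le CR^{1-B},\qquad \|(M-\lambda)w\|\le CR^{2-B}.
\]
Finally, \eqref{eq:velocity} and G\aa rding's inequality \cite{Zworski} give
\[
 \pm V_{\nabla\vartheta}[w]=\pm2h^{-1}\re\bigl\langle\operatorname{Op}_h(\epsilon^{-1}b)A_\pm u,A_\pm u\bigr\rangle+O(1)\ge cR .
\]
After normalization, $w$ is the required quasimode.
\end{proof}

\end{document}
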